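\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathcal T}

\title{Identifying Dense Signed Determinantal Point Processes\\
from Minors of Order at Most Four: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signed determinantal point process (DPP) has a kernel $K$ with
$K_{j,i}=\pm K_{i,j}$. Brunel showed that when such a kernel is dense and
generic, its principal minors of order at most four determine all the others,
and that an equivalent kernel can be computed in polynomial time. We give a
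short, self-contained proof. A competing kernel is compared with $K$ and with
$K^\top$ at the same time. If it differs from both, even after sign changes,
then a single cycle of length three or four detects the difference. No longer
cycle is ever examined. The proof also describes all the equivalent kernels
and yields a quadratic time algorithm that solves no linear system.
\end{abstract}

\section{Introduction}

A determinantal point process (DPP) on $[N]=\{1,\ldots,N\}$ is a random subset
$Y$ whose inclusion probabilities $\PP[J\subseteq Y]$ are the principal minors
$\det(K_J)$ of a matrix $K$, its kernel. With a symmetric kernel, any two items
are negatively correlated \cite{KulTas}. To model attraction as well, Brunel
\cite{Bru} introduced \textit{signed DPP's}, in which each pair of opposite
entries of $K$ may be either equal or opposite. Minors of small order are easy
to estimate from samples, so learning the kernel leads to the \textit{principal
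minor assignment problem}: which minors identify $K$, and how can a kernel be
rebuilt from them? The symmetric case is treated in \cite{RisKulTas,UBMR}. For
dense and generic signed kernels, the main result of \cite{Bru}, Theorem 2
there, says that orders up to four are enough.

Several routes to this result are known. The original one shows, by induction
on the length, that the product of the entries along every positive cycle is
determined. It needs a case analysis for cycles of length five, part of which
is left to the reader, and a separate decomposition for longer cycles. Brunel
and Urschel \cite{BruUrs} cover sparse kernels too, through a study of minimal
bases of the space of positive cycles. They also describe the set of solutions
and find one with $O(N^2)$ queries. Other works concern different or larger
classes of matrices. Loewy \cite{Loe}, following \cite{HarLoe}, proved that
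under irreducibility and rank conditions, the minors of all orders determine a
matrix up to diagonal similarity and transposition. Boussa\"iri and Chergui
\cite{BouChe} reduced the order to four for dense skew-symmetric matrices, by
an induction based on clan decompositions. Mantelos \cite{Man1,Man2} obtained
Loewy's conclusion when the off-diagonal $2\times2$ minors are nonzero. He
sorts triangles into two types, compares the types on four points by means of
identities between cycle products, and then propagates the comparison. Aravind
et al.\ \cite{ACGGRS} proved, through an analysis of cuts, that order four
suffices for all dense matrices with their rank-one extension property.

What we contribute is a shorter proof; the theorems below are essentially
contained in \cite{Bru,BruUrs}. Our argument has no induction on cycles or on
$N$, no cycle basis and no decomposition of the matrix, and it relies on none
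of the results above. Two of its ingredients are borrowed. Normalizing one row
by sign changes is the usual switching of signed graphs \cite{Zas}. Recording
where a matrix agrees with $K$ and where it agrees with $K^\top$ is done for
entries in \cite{BouChe} and for triangles in \cite{Man1}, and these are the
arguments closest to ours. The simplification comes from Lemma \ref{lem:two},
which goes directly from one disagreement of each kind to a short cycle.

Section \ref{sec:def} fixes the notation and states the problem. Section
\ref{sec:sol} proves the theorem and derives the algorithm.

\section{Signed Determinantal Point Processes}\label{sec:def}

\subsection{Definitions}

\begin{definition}[Signed kernels]
Let $\TT$ be the set of matrices $K\in\R^{N\times N}$ with
$|K_{i,j}|=|K_{j,i}|$ for all $i,j$. A matrix $K\in\TT$ is \textit{dense} if
$K_{i,j}\neq0$ for all $i\neq j$. In that case we write
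$\epsilon_{i,j}=K_{i,j}/K_{j,i}\in\{-1,1\}$, so that
$\epsilon_{i,j}=\epsilon_{j,i}$, and we set $\epsilon_{i,i}=1$.
\end{definition}

For a matrix $M$ and an oriented cycle $C=i_1\to i_2\to\cdots\to i_r\to i_1$ on
distinct indices, let
\[
M(C)=M_{i_1,i_2}M_{i_2,i_3}\cdots M_{i_r,i_1},
\]
and let $\bar C$ be the reversed cycle. A \textit{sign matrix} is a diagonal
matrix $D$ with diagonal entries $\pm1$. For any such $D$,
\begin{equation}\label{eq:inv}
(DMD)(C)=M(C),\qquad (DM^\top D)(C)=M(\bar C).
\end{equation}
For a dense $K\in\TT$ we have $K(\bar C)=\epsilon(C)K(C)$, where $\epsilon(C)$
is the product of the $\epsilon_{i,j}$ along $C$. The cycle is
\textit{positive} if $\epsilon(C)=1$.

\begin{definition}[Cycle sums]
For a nonempty $J\subseteq[N]$, let $\pi_M(J)$ be the sum of $M(C)$ over all
oriented cycles $C$ with vertex set $J$. In particular,
$\pi_M(\{i\})=M_{i,i}$ and $\pi_M(\{i,j\})=M_{i,j}M_{j,i}$.
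\end{definition}

Grouping the permutations in the Leibniz formula according to their orbits
gives
\begin{equation}\label{eq:det}
\det(M_J)=\sum_{\mathcal P}\ \prod_{S\in\mathcal P}(-1)^{|S|-1}\pi_M(S),
\end{equation}
where $\mathcal P$ runs over the partitions of $J$ into nonempty sets.

\subsection{The principal minor assignment problem}

As in \cite{Bru}, we call $K\in\TT$ \textit{generic} if, for all distinct
$i,j,k,l$ and all nonzero $(\eta_1,\eta_2,\eta_3)\in\{-1,0,1\}^3$,
\begin{equation}\label{eq:gen}
\eta_1K_{i,j}K_{j,k}K_{k,l}K_{l,i}+\eta_2K_{i,j}K_{j,l}K_{l,k}K_{k,i}
+\eta_3K_{i,k}K_{k,j}K_{j,l}K_{l,i}\neq0 .
\end{equation}
The three products correspond to the three unoriented cycles on $\{i,j,k,l\}$.
The condition involves only the magnitudes of the entries, and it passes to
principal submatrices.

Let $K\in\TT$ be dense and generic. A \textit{solution} is a matrix $H\in\TT$
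with $\det(H_J)=\det(K_J)$ for all $J\subseteq[N]$. When $K$ is the kernel of a
DPP, the solutions are the signed kernels of that same DPP. The problem is to
characterize the solutions, and to compute one from few queries of the numbers
$a_J=\det(K_J)$.

\section{Solving the principal minor assignment problem for dense signed
kernels}\label{sec:sol}

\subsection{Preliminaries: two sets of edges}

The symmetric case suggests how to proceed. There, one changes signs so that
$K$ and $H$ have the same first row, and any remaining disagreement at
$\{i,j\}$ is exposed by the triangle on $1,i,j$. In the signed case $H$ has two
matrices to be compared with, $K$ and $K^\top$, and hence there are two sets of
disagreements. The following lemma finds a cycle that exposes both at once.

\begin{lemma}\label{lem:two}
Let $R$ and $B$ be nonempty sets of edges of the complete graph on $[N]$, none
of these edges containing the vertex $1$. Then some cycle of length $3$ or $4$
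has exactly one edge in $R$ and exactly one edge in $B$ (possibly the same).
\end{lemma}

\begin{proof}
If an edge $\{i,j\}$ belongs to both sets, take $1\to i\to j\to1$. Otherwise,
if two edges $\{i,j\}\in R$ and $\{j,k\}\in B$ share a vertex, take
$1\to i\to j\to k\to1$. Otherwise, no edge of $R$ meets an edge of $B$. Choose
$\{i,j\}\in R$ and $\{k,l\}\in B$. The edges $\{j,k\}$ and $\{l,i\}$ meet both
of them, so they belong to neither set. Take $i\to j\to k\to l\to i$.
\end{proof}

\subsection{Characterization of the solutions}

The equivalence of \ref{it:all} and \ref{it:cyc} below is Theorem 2 of
\cite{Bru}.

\begin{theorem}\label{thm:main}
Let $K\in\TT$ be dense and generic, and let $H\in\TT$. The following are
equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:all} $\det(H_J)=\det(K_J)$ for all $J\subseteq[N]$.
\item\label{it:four} $\det(H_J)=\det(K_J)$ for all $J\subseteq[N]$ with
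$|J|\leq4$.
\item\label{it:cyc} $H_{i,i}=K_{i,i}$ for all $i$; $|H_{i,j}|=|K_{i,j}|$ and
$H_{i,j}/H_{j,i}=K_{i,j}/K_{j,i}$ for all $i\neq j$; and $\pi_H(J)=\pi_K(J)$
for all $J$ of size $3$ or $4$.
\item\label{it:sim} $H=DKD$ or $H=DK^\top D$ for some sign matrix $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications
\ref{it:sim}$\Rightarrow$\ref{it:all}$\Rightarrow$\ref{it:four} are immediate.

\smallskip
\noindent\ref{it:four}$\Rightarrow$\ref{it:cyc}. By \eqref{eq:det},
$\det(M_J)$ equals $\pm\pi_M(J)$ plus a polynomial in the cycle sums of proper
subsets of $J$. Hence $\pi_H(J)=\pi_K(J)$ for $|J|=1,2,3,4$ in turn. Size $1$
gives the diagonal. Size $2$ gives $H_{i,j}H_{j,i}=K_{i,j}K_{j,i}\neq0$, and
taking absolute values and signs gives the magnitudes and the ratios.

\smallskip
\noindent\ref{it:cyc}$\Rightarrow$\ref{it:sim}. Choose sign matrices $D',D''$
such that $K'=D'KD'$ and $K''=D''K^\top D''$ have the same first row as $H$:
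take $D'_{1,1}=D''_{1,1}=1$ and, for $j>1$, $D'_{j,j}=H_{1,j}/K_{1,j}$ and
$D''_{j,j}=H_{1,j}/K_{j,1}$. The matrices $H,K',K''$ have the same diagonal,
the same magnitudes and the same ratios $\epsilon_{i,j}$. So on each edge
$\{i,j\}$, the pair $(H_{i,j},H_{j,i})$ is either equal or opposite to the
corresponding pair of $K'$, and likewise for $K''$. Let $R$ be the set of edges
where $H$ is opposite to $K'$, and $B$ the set of edges where it is opposite to
$K''$. No such edge contains $1$. If $R$ or $B$ is empty, then $H=K'$ or
$H=K''$ and we are done.

Otherwise, Lemma \ref{lem:two} gives a cycle $C_0$ of length $3$ or $4$ with
$H(C_0)=-K'(C_0)$ and $H(C_0)=-K''(C_0)$. By \eqref{eq:inv}, this means that
\begin{equation}\label{eq:bad}
K(C_0)=K(\bar C_0)=-H(C_0).
\end{equation}
Let $J$ be the vertex set of $C_0$. Pair each oriented cycle on $J$ with its
reverse, and let $C$ run over one representative of each pair. Since
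$H(C)=\pm K(C)$,
\[
\pi_K(J)-\pi_H(J)=\sum_C\bigl(1+\epsilon(C)\bigr)\bigl(K(C)-H(C)\bigr)
=4\sum_C\eta_C\,K(C),
\]
where $\eta_C=1$ if $C$ is positive and $H(C)=-K(C)$, and $\eta_C=0$ otherwise.
By \eqref{eq:bad}, the pair containing $C_0$ has coefficient $1$. If $|J|=3$,
this is the only pair, and the sum is nonzero because $K$ is dense. If $|J|=4$,
there are three pairs, and the sum is nonzero by \eqref{eq:gen}. Either way
$\pi_K(J)\neq\pi_H(J)$, which contradicts \ref{it:cyc}.
\end{proof}

\begin{remark}
Genericity cannot be dropped. Consider
\[
K=\begin{pmatrix}
0&1&1&1&1\\ 1&0&1&1&-1\\ 1&-1&0&-1&1\\ 1&1&-1&0&1\\ 1&-1&1&-1&0
\end{pmatrix},
\]
and let $H$ be obtained by exchanging $K_{2,3}$ and $K_{3,2}$. The only edges
with $\epsilon_{i,j}=-1$ are $\{2,3\}$ and $\{4,5\}$, so only the cycles through
both of them contribute to $\pi_K-\pi_H$. Orient these cycles from $2$ to $3$.
Two of them have length $4$, with products $K(C)$ equal to $1$ and $-1$, so
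\ref{it:cyc} holds. Four have length $5$, each with product $-1$, so
$\det K-\det H=-16$ by \eqref{eq:det}.
\end{remark}

\subsection{Computing a solution}

Theorem 3 of \cite{Bru} finds a solution by Gaussian elimination on $O(N^4)$
equations over the field with two elements. This step can be avoided. Theorem
\ref{thm:main} applies to every principal submatrix of $K$, so once the sign
changes and the transposition have been fixed, each entry can be read from a
submatrix of order at most five.

\begin{algorithm}[ht]
\caption{Compute a solution $H$}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE Access to the minors $a_J$, $|J|\leq4$.
\STATE Set $H_{i,i}=a_{\{i\}}$ for all $i$. For $i\neq j$, let
$\epsilon_{i,j}$ be the sign of $a_{\{i\}}a_{\{j\}}-a_{\{i,j\}}$ and $m_{i,j}$
the square root of its absolute value.
\STATE Set $H_{1,j}=m_{1,j}$ for all $j>1$.
\STATE If some $1<p<q$ satisfy $\epsilon_{1,p}\epsilon_{p,q}\epsilon_{q,1}=-1$,
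fix one such pair and set $A=\{1,p,q\}$ and $H_{p,q}=m_{p,q}$. Otherwise set
$A=\{1\}$.
\STATE For each remaining pair $i<j$, let $S=A\cup\{i,j\}$. Consider the
matrices $M$ indexed by $S$ that satisfy $M_{u,v}=\pm m_{u,v}$ and
$M_{v,u}=\epsilon_{u,v}M_{u,v}$ for $u<v$, and agree with the entries set in
Steps 1--3. By trying all signs, find one with $\det(M_J)=a_J$ for all
$J\subseteq S$, $|J|\leq4$. Set $H_{i,j}=M_{i,j}$.
\STATE Set $H_{j,i}=\epsilon_{i,j}H_{i,j}$ for all $i<j$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
If $K\in\TT$ is dense and generic, Algorithm \ref{alg:main} returns a solution.
It queries $O(N^2)$ minors, all of order at most $4$, and performs $O(N^2)$
arithmetic operations, comparisons and square roots.
\end{theorem}

\begin{proof}
Step 1 is correct because
$a_{\{i\}}a_{\{j\}}-a_{\{i,j\}}=\epsilon_{i,j}K_{i,j}^2$. Call a matrix
\textit{normalized} if the off-diagonal entries of its first row are positive.
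After replacing $K$ with some $DKD$, we may assume that $K$ is normalized. The
only normalized matrices of the form $DKD$ or $DK^\top D$ are then $K$ and
$K^*$, where
\[
K^*_{i,j}=\epsilon_{1,i}\epsilon_{1,j}K_{j,i}
=\epsilon_{1,i}\epsilon_{i,j}\epsilon_{j,1}K_{i,j}.
\]
If $A=\{1\}$, then $K^*=K$. Otherwise $K^*_{p,q}=-K_{p,q}$, and after
exchanging $K$ and $K^*$ if necessary, we may assume that $K_{p,q}>0$. All the
entries set in Steps 1--3 are now those of $K$.

In Step 4, the matrix $K_S$ is therefore a valid choice of $M$. Conversely, any
valid $M$ is normalized, so Theorem \ref{thm:main} applied to $K_S$ gives
$M=K_S$ or $M=K^*_S$. Either these two matrices coincide, or the second is
excluded by $M_{p,q}>0$. Hence $M=K_S$ for every pair, and the output is $K$.
Since $|S|\leq5$, each pair costs a bounded number of queries and operations.
\end{proof}

\section{Conclusion}

For a dense and generic signed kernel, the identification theorem of \cite{Bru}
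reduces to finding one short cycle, and Lemma \ref{lem:two} exhibits it.
Genericity is used once, to rule out a cancellation on the vertex set of that
cycle. Density is what makes the cycle available: every vertex must be joined
to $1$, and the two chosen edges must be joined to each other. For sparse
kernels, minors of higher order can be necessary, and we refer to \cite{BruUrs}
for that case.

\end{document}
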